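\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A factorization of the Casimir operator and the parafermionic
representations of the quadratic algebras of two dimensional
superintegrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second order symmetries of a two dimensional superintegrable
system generate a quadratic algebra. Daskaloyannis realized this
algebra by a deformed oscillator, calculated the structure function,
and reduced the finite dimensional representations to two algebraic
equations. A short and complete proof of this result is given. It
rests on one identity, which expresses a combination of the Casimir
operator and the last commutation relation as a product of two shift
operators. Applied to the two neighbours of an eigenvalue, the
identity yields the commutation relation, the value of the Casimir
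and the structure function together. The structure function is a
symmetric polynomial in two consecutive eigenvalues, and it is
written in one line.
\end{abstract}

\noindent Running title: Factorization of the Casimir of quadratic
algebras

\section{Introduction}

A two dimensional quantum system is superintegrable when its
Hamiltonian $H$ commutes with two further independent operators $A$
and $B$. For the isotropic oscillator and the Coulomb problem the
symmetries form a Lie algebra, and the energy levels follow from its
representations. For more general potentials with second order
integrals, such as those of \cite{KMP}, the commutators close
quadratically.

Daskaloyannis \cite{Das} treated these quadratic algebras together.
His main result has three parts.
\begin{itemize}
\item[(I)] The algebra has an explicit cubic Casimir operator $K$.
\item[(II)] It is realized by a deformed oscillator \cite{DasOsc}.
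The structure function $\Phi$ is an explicit polynomial, which
depends on the value $k$ of $K$ and on a parameter $u$.
\item[(III)] The realization gives a parafermionic \cite{Quesne}
representation of dimension $p+1$ when $\Phi(0)=\Phi(p+1)=0$. The
oscillator is unitary when $\Phi(1),\dots,\Phi(p)$ are positive.
\end{itemize}
The structure constants and $k$ are polynomials in the energy, so
(III) gives equations for the energy levels. The method has been
extended to algebras of higher degree \cite{Marq,IM} and remains in
current use \cite{AHM,MP}.

In \cite{Das} the oscillator ansatz is inserted in the last
commutation relation and in $K$. The diagonal parts are two linear
equations for $\Phi(n)$ and $\Phi(n+1)$, whose solution has in
general degree twelve. To complete this argument one must check that
the off-diagonal parts vanish, and that the two unknowns are values
of a single function. The most economical version known to us is that
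of Genest, Vinet and Zhedanov \cite{GVZ}, which builds on \cite{GLZ}.
For the Racah algebra in normal form they combine the two equations
into a compact formula, a special case of equation (\ref{main})
below, and they appeal to a separate direct calculation to confirm
the relations. The finite dimensional irreducible modules of the
Racah algebra were classified in \cite{HBC} by means of bidiagonal
matrices.

Another line of work uses shift operators that depend on an
eigenvalue, as in the factorization method \cite{IH}. For the
$q$-deformed Askey--Wilson algebra, Gromada and Po\v{s}ta \cite{GP},
following \cite{Zh} and \cite{HKP}, express the product of two
opposite shifts through the Casimir. Their formula is derived from
the full set of relations. It shows what a representation must look
like, while existence is again left to a direct calculation.

In this paper we take over the idea of these shift operators and add
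one observation. Their product can be calculated \emph{without
assuming the last commutation relation}. The defect $R$ of that
relation then appears in the combination $K+sR$, where $s$ is the
step of the shift. Two different steps start from each eigenvalue, so
both $K$ and $R$ are determined. The ansatz is never inserted in $K$
or $R$, no off-diagonal or compatibility check remains, and the two
cases distinguished in \cite{Das} are proved at once.

The plan is the following. Section \ref{sec:poisson} shows the
classical form of the factorization, as motivation. Part (I) is
proved in section \ref{sec:algebra}, the factorization in section
\ref{sec:fact}, part (II) in section \ref{sec:osc}, and part (III),
with a converse, in section \ref{sec:finite}. Two potentials are
treated in section \ref{sec:examples}, and section \ref{sec:disc}
contains a discussion.

\section{The quadratic Poisson algebra}\label{sec:poisson}

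We keep the structure constants of \cite{Das} and collect them in
three polynomials:
\[
w(x)=2\gamma x+\epsilon,\qquad q(x)=\alpha x^2+\delta x+\zeta,\qquad
f(x)=ax^2+dx+z .
\]
As in \cite{Das}, the closure of the integrals in a quadratic algebra
is the starting hypothesis. In the classical case it reads
\[
\{A,B\}_P=C,\quad \{A,C\}_P=w(A)B+q(A),\quad
\{B,C\}_P=f(A)-\gamma B^2-q'(A)B .
\]
Let $r_0(x)=2\int_0^x f$ and $K=C^2-wB^2-2qB+r_0$, the polynomials
being evaluated at $A$. The last two brackets are
$-\frac12\partial K/\partial B$ and $\frac12\partial K/\partial A$,
so $K$ is a Casimir. Completing the square in $B$ gives
\[
\left(-\sqrt w\,C-wB-q\right)\left(\sqrt w\,C-wB-q\right)
=q^2+w\,(r_0-K).
\]
In the quantum version of this identity, $\sqrt w$ will be replaced
by the difference of two eigenvalues of $A$.

\section{The associative algebra and its Casimir}\label{sec:algebra}

From now on $\{X,Y\}=XY+YX$ and $C=[A,B]$. The constants are complex
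numbers; in a physical problem they are evaluated on an eigenspace
$H=E$. The quadratic algebra of \cite{Das} is defined by
\begin{align}
[A,C]&=\gamma\{A,B\}+\epsilon B+q(A),\label{rel1}\\
R&:=[B,C]+\gamma B^2+\alpha\{A,B\}+\delta B-f(A)=0,\label{rel2}
\end{align}
and the operator $K$ is
\begin{equation}\label{K}
\begin{split}
K={}&C^2-\alpha\{A^2,B\}-\gamma\{A,B^2\}+(\alpha\gamma-\delta)\{A,B\}\\
&+(\gamma^2-\epsilon)B^2+(\gamma\delta-2\zeta)B
+\alpha\big(q(A)-\zeta\big)+r(A),
\end{split}
\end{equation}
where
\[
r(x)=\tfrac{2a}{3}x^3+\left(d+\tfrac{a\gamma}{3}\right)x^2
+\left(2z+\tfrac{a\epsilon}{3}\right)x .
\]

\emph{The operator $K$ commutes with $A$, $B$ and $C$.} The
verification is the usual one (compare \cite{IM}). Put
\[
T=\{C,\{A,B\}\},\qquad J=\gamma\{B,C\}+\alpha\{A,C\}+\delta C .
\]
Relation (\ref{rel1}) and the Jacobi identity give
$[[A,C],B]=[[B,C],A]=J$. The general identity
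$\{X,\{Y,Z\}\}-\{Y,\{X,Z\}\}=[[X,Y],Z]$ then gives
\[
\{A,\{B,C\}\}=\{B,\{A,C\}\}=T+J .
\]
Using (\ref{rel1}) and (\ref{rel2}) we find
\begin{align*}
[A,C^2]&=\gamma T+\epsilon\{B,C\}+\{q(A),C\},\\
[A,K-C^2]&=-\gamma(T+J)+\gamma J-\epsilon\{B,C\}-\{q(A),C\},\\
[B,C^2]&=\{f(A),C\}-\gamma\{B^2,C\}-\alpha T-\delta\{B,C\},\\
[B,K-C^2]&=\alpha(T+J)-\alpha J+\gamma\{B^2,C\}+\delta\{B,C\}-[r(A),B].
\end{align*}
Hence $[A,K]=0$. Since $[A^3,B]=A^2C+ACA+CA^2$, we also have
\[
[B,K]=\{f(A),C\}-[r(A),B]
=\tfrac a3\big([A,[A,C]]-\gamma\{A,C\}-\epsilon C\big),
\]
which vanishes by (\ref{rel1}). This proves (I).

\section{Factorization of the Casimir}\label{sec:fact}

Two numbers $x,y$ will be called \emph{neighbours} if
\begin{equation}\label{nb}
(x-y)^2=\gamma(x+y)+\epsilon .
\end{equation}
With $s=x-y$, neighbours satisfy $w(x)=s(s+\gamma)$ and
$w(y)=s(s-\gamma)$. We introduce the shift operator
\begin{equation}\label{L}
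L(x,y)=(x-y)\,C-w(x)\,B-q(x)
\end{equation}
and, for a given number $k$, the symmetric polynomial
\begin{equation}\label{Psi}
\Psi(x,y)=q(x)q(y)+(x-y)^2\big(F(x,y)-\alpha\zeta-k\big),
\end{equation}
where $F(x,y)=z(x+y)+d\,xy+\frac a3\,xy\,(x+y-\gamma)$.

\emph{Let $A$ and $B$ satisfy (\ref{rel1}), but not necessarily
(\ref{rel2}). If $Av=xv$ and $y=x-s$ is a neighbour of $x$, then}
\begin{equation}\label{fact}
L(y,x)\,L(x,y)\,v=\Psi(x,y)\,v-s^2\,(K-k+sR)\,v .
\end{equation}

To prove this, write $w,q,q',f,r$ for the values at $x$, and write
$X\doteq Y$ for $Xv=Yv$. Every operator $X$ satisfies
$\{A,X\}\doteq 2xX+[A,X]$. Therefore
\begin{gather*}
\{A,B\}\doteq 2xB+C,\qquad \{A,B^2\}\doteq 2xB^2+\{B,C\},\\
[A,C]\doteq\gamma C+wB+q,\qquad \{A^2,B\}\doteq 2x^2B+2xC+[A,C].
\end{gather*}
These rules remove the explicit factors $A$ from (\ref{K}) and
(\ref{rel2}):
\begin{align*}
K&\doteq C^2-\gamma\{B,C\}+(\gamma^2-w)B^2-q'C
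+(\gamma q'-\alpha w-2q)B+r-\alpha\zeta,\\
R&\doteq [B,C]+\gamma B^2+\alpha C+q'B-f .
\end{align*}
Put $m=q'-\alpha s$, so that $q(y)=q-sm$. Since $w=s(s+\gamma)$, we
get $K+sR\doteq M+r-sf-\alpha\zeta$, where
\[
M=C^2-(s+\gamma)CB+(s-\gamma)BC-(s^2-\gamma^2)B^2-mC
+\big((s+\gamma)m-2q\big)B .
\]
On the other hand, multiplying out with no reordering,
\begin{align*}
L(y,x)L(x,y)&=\big(-sC-s(s-\gamma)B-q+sm\big)\big(sC-s(s+\gamma)B-q\big)\\
&=q(x)q(y)-s^2M .
\end{align*}
It remains to see that $r-sf=F(x,y)$. On the left, the coefficient of
$z$ is $2x-s=x+y$ and that of $d$ is $x^2-sx=xy$. By (\ref{nb}), the
coefficient of $ax/3$ is
\[
2x^2-3sx+\gamma x+\epsilon=(x-s)(2x-s)-\gamma y=y(x+y-\gamma).
\]
This proves (\ref{fact}).

\section{The deformed oscillator realization}\label{sec:osc}

A deformed oscillator \cite{DasOsc} has generators
$\mathcal N,b^\dagger,b$ with
\[
[\mathcal N,b^\dagger]=b^\dagger,\quad [\mathcal N,b]=-b,\quad
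b^\dagger b=\Phi(\mathcal N),\quad bb^\dagger=\Phi(\mathcal N+1).
\]
Following \cite{Das}, we assume $(\gamma,\epsilon)\neq(0,0)$ and look
for a realization
\begin{equation}\label{ansatz}
A=x_{\mathcal N},\qquad
B=-\frac{q(A)}{w(A)}+b^\dagger\rho(\mathcal N)+\rho(\mathcal N)\,b .
\end{equation}
With $t=n+u$, the eigenvalues $x_n$ and their steps
$s_n=x_n-x_{n-1}$ are the following.
\begin{itemize}
\item[]{\bf Case 1:} $\gamma\ne0$. \quad
$x_n=\frac\gamma2\left(t^2-\frac14-\frac{\epsilon}{\gamma^2}\right)$,
\quad $s_n=\gamma\left(t-\frac12\right)$.
\item[]{\bf Case 2:} $\gamma=0$, $\epsilon\neq0$. \quad
$x_n=\sqrt\epsilon\,t$, \quad $s_n=\sqrt\epsilon$.
\end{itemize}
The proof below uses only two properties, which are common to both
cases: $x_{n-1}$ and $x_n$ are neighbours, and $w(x_n)=s_ns_{n+1}$.

Let $I$ be an interval of integers, finite or infinite. We call $u$
\emph{regular} for $I$ if $s_n$, $s_{n+1}$ and $s_n+s_{n+1}$ are
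nonzero for all $n\in I$. In Case 2 every $u$ is regular. In Case 1
the condition is $n+u\neq0,\pm\frac12$, and it excludes only values
at which a denominator in the formulas of \cite{Das} vanishes.

On a basis $|n\rangle$, $n\in I$, with
$b^\dagger|n-1\rangle=\sqrt{\Phi(n)}\,|n\rangle$ and
$b|n\rangle=\sqrt{\Phi(n)}\,|n-1\rangle$, the ansatz becomes
\begin{equation}\label{tri}
A|n\rangle=x_n|n\rangle,\qquad
B|n\rangle=\tau_{n+1}|n+1\rangle-\frac{q(x_n)}{w(x_n)}|n\rangle
+\tau_n|n-1\rangle .
\end{equation}
Here $\tau_n=\rho(n-1)\sqrt{\Phi(n)}$ if $n-1$ and $n$ both belong to
$I$, and $\tau_n=0$ otherwise. For the moment the former $\tau_n$ are
arbitrary numbers. Put
\[
\Psi_n=\Psi(x_n,x_{n-1}),\qquad
D_n=s_n^2\,(s_{n-1}+s_n)(s_n+s_{n+1}).
\]

\emph{For regular $u$, the operators (\ref{tri}) satisfy
(\ref{rel1}), (\ref{rel2}) and $K=k$ if and only if}
\begin{equation}\label{main}
D_n\,\tau_n^2=\Psi_n\qquad
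\text{\emph{whenever $n\in I$ or $n-1\in I$.}}
\end{equation}

Indeed, the $(j,n)$ matrix element of (\ref{rel1}) is
\[
\big((x_j-x_n)^2-\gamma(x_j+x_n)-\epsilon\big)B_{jn}=q(x_n)\,\delta_{jn}.
\]
It holds because consecutive eigenvalues are neighbours and
$B_{nn}=-q(x_n)/w(x_n)$. Hence (\ref{fact}) can be used. From
\[
C|n\rangle=s_{n+1}\tau_{n+1}|n+1\rangle-s_n\tau_n|n-1\rangle
\]
and $w(x_n)=s_ns_{n+1}$, we see that the operators (\ref{L}) are pure
shifts:
\begin{align*}
L(x_n,x_{n-1})|n\rangle&=-s_n(s_n+s_{n+1})\,\tau_n\,|n-1\rangle,\\
L(x_n,x_{n+1})|n\rangle&=-s_{n+1}(s_n+s_{n+1})\,\tau_{n+1}\,|n+1\rangle .
\end{align*}
Going down from $|n\rangle$ and back therefore gives the factor
$D_n\tau_n^2$. Going up and back gives $D_{n+1}\tau_{n+1}^2$. Since
$\Psi$ is symmetric, identity (\ref{fact}) for the two neighbours of
$x_n$ reads
\begin{align*}
s_n^2\,(K-k+s_nR)\,|n\rangle&=(\Psi_n-D_n\tau_n^2)\,|n\rangle,\\
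s_{n+1}^2\,(K-k-s_{n+1}R)\,|n\rangle
&=(\Psi_{n+1}-D_{n+1}\tau_{n+1}^2)\,|n\rangle .
\end{align*}
By regularity, both left hand sides vanish exactly when
$(K-k)|n\rangle=0$ and $R|n\rangle=0$. This proves the statement.

If $n-1$ and $n$ belong to $I$, then $D_n\neq0$, and (\ref{main}) is
solved by
\begin{equation}\label{Phi}
\Phi(n)=c\,\Psi(x_n,x_{n-1}),\qquad \rho(n-1)^2=\frac1{c\,D_n},
\end{equation}
with any constant $c\ne0$. At an end of $I$, equation (\ref{main})
asks that $\Phi$ vanish. In particular the Fock representation,
$I=\{0,1,\dots\}$, requires only $\Phi(0)=0$.

The relations also hold in the oscillator algebra itself, with the
functions of $\mathcal N$ in (\ref{ansatz}) adjoined. After $\rho$ is
absorbed in $b$ and $b^\dagger$, each relation reorders into a finite
sum of terms $(b^\dagger)^jg_j(\mathcal N+u)$ and
$b^jg_{-j}(\mathcal N+u)$, where the $g_j$ are rational functions,
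polynomial in $k$. For $I=\mathbb Z$ and generic $u,k$ no $\tau_n$ is
zero, so the statement above forces every $g_j$ to vanish. Thus (II)
is proved, with the structure function (\ref{Phi}).

For comparison, we expand (\ref{Phi}) into the two expressions
printed in \cite{Das}. It is convenient to rewrite (\ref{Psi}) as
\begin{equation}\label{Psi2}
\Psi=\left(\alpha xy+\tfrac\delta2(x+y)+\zeta\right)^2
+(x-y)^2\left(F-\tfrac{\delta^2}4-k\right).
\end{equation}

\medskip\noindent{\bf Case 1:} Put $\sigma=(2t-1)^2$ and
$\theta=\sigma(\sigma-4)$. For $x=x_n$, $y=x_{n-1}$,
\[
(x-y)^2=\frac{\gamma^2\sigma}4,\qquad
x+y=\frac{\gamma\sigma}4-\frac\epsilon\gamma,\qquad
xy=\frac{\gamma^2\theta}{64}-\frac{\epsilon\sigma}8
+\frac{\epsilon^2}{4\gamma^2},
\]
and $D_n=\gamma^4\,t(t-1)\sigma$. The choice $c=3\cdot2^{12}\gamma^4$
gives
\[
\rho(n)^{-2}=3\cdot2^{12}\gamma^8\,t(t+1)(2t+1)^2 .
\]
(The function called $\rho$ at this point of \cite{Das} is the square
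of the one in the ansatz.) With
$\lambda=\delta\gamma-\alpha\epsilon$ and
$\eta=\alpha\epsilon^2-2\delta\epsilon\gamma+4\gamma^2\zeta$, equation
(\ref{Psi2}) becomes
\[
\Phi=3\left(\alpha\gamma^4\theta+8\gamma^2\lambda\sigma+16\eta\right)^2
+3072\,\gamma^6\sigma\left(F-\tfrac{\delta^2}4-k\right).
\]
Using $\lambda^2=\alpha\eta+\gamma^2(\delta^2-4\alpha\zeta)$, this is
\begin{align*}
\Phi={}&\gamma^8(3\alpha^2+4a\gamma)\,\theta^2
-48\gamma^6c_1\,\sigma\theta+32\gamma^4c_2\,\sigma(3\sigma-4)\\
&-256\gamma^2c_3\,\sigma-3072\gamma^6k\,\sigma+768\,\eta^2,
\end{align*}
where
\begin{align*}
c_1&=-\alpha\lambda+\gamma(a\epsilon-d\gamma),\\
c_2&=2\lambda^2+\alpha\eta
+2\gamma(a\epsilon^2-2d\epsilon\gamma+4z\gamma^2),\\
c_3&=-3\lambda\eta+2\gamma^4(\delta^2+2\alpha\zeta)+a\gamma\epsilon^3
+d\epsilon\gamma^2(2\gamma^2-3\epsilon)+4z\gamma^3(3\epsilon-\gamma^2).
\end{align*}
These are the six terms of the formula in \cite{Das}, with
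$c_1,c_2,c_3$ its three long brackets.

\medskip\noindent{\bf Case 2:} Here $D_n=4\epsilon^2$. The choice
$c=1/(4\epsilon^2)$ gives $\rho=1$ and
\begin{align*}
4\Phi={}&\left(\alpha\,t(t-1)
+\frac{\delta}{\sqrt\epsilon}\left(t-\tfrac12\right)
+\frac\zeta\epsilon\right)^2+d\,t(t-1)\\
&+\left(\frac z{\sqrt\epsilon}
+\frac{a\sqrt\epsilon}3\,t(t-1)\right)(2t-1)
-\frac{\delta^2+4k}{4\epsilon}.
\end{align*}
Expanded in powers of $t$, this is the quartic polynomial of
\cite{Das}.

\section{Finite dimensional representations}\label{sec:finite}

Take $I=\{0,\dots,p\}$ and $u$ regular. For $1\le n\le p$, equation
(\ref{main}) fixes $\tau_n^2$. Since $\tau_0=\tau_{p+1}=0$, the two
remaining equations are
\begin{equation}\label{system}
\Phi(0)=0,\qquad \Phi(p+1)=0 .
\end{equation}
\emph{Thus (\ref{ansatz}) and (\ref{Phi}) define a representation of
dimension $p+1$ with $K=k$ exactly when (\ref{system}) holds.}

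Suppose that the constants, $u$ and $k$ are real, with $\epsilon>0$
in Case 2. If $\Phi(n)>0$ for $1\le n\le p$, then $b^\dagger$ is the
adjoint of $b$ in the orthonormal basis $|n\rangle$. If also $D_n>0$
for these $n$, then $\rho$ is real and $A$, $B$ are Hermitian. This
last condition always holds in Case 2, and it holds in Case 1 for
instance when $u>0$. This proves (III).

The factorization also shows that (\ref{system}) is necessary,
without any ansatz. In the notation of section \ref{sec:fact},
\[
[A,L(x,y)]\doteq s(\gamma C+wB+q)-wC=-s\,L(x,y).
\]
So $L(x,y)$ maps the eigenspace of $A$ for $x$ into the eigenspace
for $y$. Let $V\ne0$ be any finite dimensional representation with
$K=k$. Choose $u$ so that $x_0$ is an eigenvalue of $A$. We have
$|x_n|\to\infty$ as $n\to\pm\infty$. Hence, after shifting $u$ by an
integer, there is a $p\ge0$ such that $x_0,\dots,x_p$ are eigenvalues
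while $x_{-1}$ and $x_{p+1}$ are not. Then $L(x_0,x_{-1})$
annihilates the eigenvectors for $x_0$, and $L(x_p,x_{p+1})$
annihilates those for $x_p$. Identity (\ref{fact}) gives
$\Psi_0=\Psi_{p+1}=0$, which is (\ref{system}).

\emph{If $V$ is irreducible and this $u$ is regular for
$\{0,\dots,p\}$, then $V$ is the representation (\ref{tri}).} First,
$x_0,\dots,x_p$ are distinct. A coincidence $x_j=x_n$ with $j\neq n$
requires Case 1 and $j+n+2u=0$, which contradicts regularity midway
between $j$ and $n$. Now take an eigenvector $v_0$ for $x_0$, and put
$v_{n+1}=L(x_n,x_{n+1})v_n$ and $v_{-1}=0$. Then $v_{p+1}=0$, and
$L(x_n,x_{n-1})v_n=\Psi_nv_{n-1}$ by (\ref{fact}). Eliminating $C$
between the two shifts gives
\[
-(s_n+s_{n+1})\big(w(x_n)B+q(x_n)\big)v_n
=s_nv_{n+1}+s_{n+1}\Psi_nv_{n-1}.
\]
Hence $v_0,\dots,v_p$ span $V$. They form a basis, because $A$ has
$p+1$ distinct eigenvalues. In this basis $B$ is tridiagonal, and its
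entries next to the diagonal are nonzero by irreducibility. A
rescaling of the basis makes $B$ symmetric, which is the form
(\ref{tri}).

\section{Two quantum superintegrable systems}\label{sec:examples}

We illustrate formula (\ref{Psi}) by one system for each case. The
numbering of the potentials, the structure constants and the values
of $K$ are taken from \cite{Das}, with $\hbar=1$. The cartesian
coordinates are $X,Y$, and $\varrho^2=X^2+Y^2$.

\subsection{Potential ii)}

The potential is
$\frac12\left(\omega^2(4X^2+Y^2)+(\kappa^2-\frac14)/Y^2\right)$, with
$\omega>0$. Here $\alpha=\gamma=\delta=\zeta=0$ and
\[
\epsilon=16\omega^2,\quad a=6,\quad d=-16E,\quad
z=8E^2+8(1-\kappa^2)\omega^2,\quad k=64\omega^2E .
\]
With $\xi=4\omega(t-\frac12)$ we have $x_n+x_{n-1}=2\xi$ and
$x_nx_{n-1}=\xi^2-4\omega^2$, so
\[
\Psi_n=64\,\omega^2\xi\left((\xi-2E)^2-4\kappa^2\omega^2\right).
\]
The system (\ref{system}) is solved by $u=\frac12$ and
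$E=\omega(2p+2\pm\kappa)$. Then
\[
\Phi(n)=4\omega\,n\,(p+1-n)(p+1-n\pm\kappa),
\]
which is positive for $1\le n\le p$ when $\pm\kappa>-1$.

\subsection{Potential iii)}

The potential is
\[
\frac1{2\varrho}\left(g+\frac{\mu_1}{\varrho+X}
+\frac{\mu_2}{\varrho-X}\right),\qquad
\mu_i=\tfrac12\left(\kappa_i^2-\tfrac14\right),
\]
with $g<0$ and $\kappa_i>0$. Put $S=\kappa_1^2+\kappa_2^2$ and
$\nu=\kappa_1^2-\kappa_2^2$. Here $\alpha=\delta=a=0$, $\gamma=2$,
$\epsilon=-1$, $\zeta=-g\nu/2$, $d=8E$ and
\[
z=2(1-S)E+\tfrac12g^2,\qquad
k=\tfrac12(3-2S-\nu^2)E+\tfrac14(2S+1)g^2 .
\]
We have $x_n=t^2$, and with $\sigma=(2t-1)^2$,
\[
\Psi_n=\tfrac14\left(\sigma-(\kappa_1+\kappa_2)^2\right)
\left(\sigma-(\kappa_1-\kappa_2)^2\right)\left(2E\sigma+g^2\right).
\]
The system (\ref{system}) is solved by
\[
u=\tfrac12(1\pm\kappa_1\pm\kappa_2),\qquad
E=-\frac{g^2}{2\,(2p+2\pm\kappa_1\pm\kappa_2)^2},
\]
with the same pair of signs in both formulas. For the upper signs,
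$u>\frac12$ is regular and the three factors of $\Psi_n$ are positive
for $1\le n\le p$, so the representation is unitary.

\section{Discussion}\label{sec:disc}

Parts (II) and (III) of the result of \cite{Das} follow from one
multiplication of two operators that are linear in $B$ and $C$. The
compatibility of the equations for $\Phi(n)$ and $\Phi(n+1)$ is the
symmetry $\Psi(x,y)=\Psi(y,x)$. The off-diagonal terms need no
attention, since (\ref{fact}) is an identity between vectors. The
boundary conditions (\ref{system}) are the two end cases of
(\ref{main}). The long expanded form of the structure function plays
no part in the proof.

Some questions lie outside both the formulas of \cite{Das} and the
present argument:
\begin{itemize}
\item For non-regular $u$, identity (\ref{fact}) remains true, but at
some eigenvalue the two neighbours no longer give two independent
equations. We have not classified the corresponding representations.
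\item For $\gamma=\epsilon=0$, every number is its own only
neighbour, and there is no ladder of eigenvalues of $A$.
\item The polynomial $f$ enters section \ref{sec:fact} only through
the scalar identity $r-sf=F$, whereas the degree of $q$ is used in
the operator calculation. It would be useful to find the analogue of
(\ref{fact}) for all the polynomial algebras of \cite{IM}.
\end{itemize}

\end{document}
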